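\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\mcc}{M\textsuperscript{c}Carthy}

\title[Simple interpolation via parallel sums]{Simple interpolation in complete Pick spaces via parallel sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Chalmoukis, Dayan and Hartz proved that strong separation characterizes the simply
  interpolating sequences of a normalized complete Pick space. Their proof rests on the
  solution of the Kadison--Singer problem, and they asked whether this can be avoided.
  We give a short proof that consists of completing a square and taking Schur products.
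  It bounds the Gramian of an $\varepsilon$-strongly separated sequence below by
  $\varepsilon^4/4$, which we show to be optimal up to the factor $4$.
\end{abstract}

\maketitle

\section{Introduction}

By Carleson's theorem \cite{Carleson58}, one can interpolate all bounded data on a sequence
in the unit disc by functions in $H^\infty$ as soon as one can interpolate the standard unit
vectors with a uniform bound on the norms. Shapiro and Shields \cite{SS61} found that the
same condition governs weighted interpolation in the Hardy space $H^2$.
This note concerns the extension of their result to normalized complete Pick spaces.
This class, whose definition is recalled in Section~\ref{sec:prelim}, contains $H^2$, the
Dirichlet space, and the Drury--Arveson space $H^2_d$, which has kernel
$(1-\langle z,w\rangle)^{-1}$ on the unit ball $\B_d$ of $\C^d$.

Let $\mathcal{H}$ be such a space on a set $X$, with reproducing kernel $k$.
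To a finite or infinite sequence $(z_n)$ in $X$ we attach the weighted restriction map and
the Gramian,
\begin{equation*}
  Tf = \Big( \frac{f(z_n)}{k(z_n,z_n)^{1/2}} \Big)_n,
  \qquad
  G = \Big[ \frac{k(z_i,z_j)}{k(z_i,z_i)^{1/2}\, k(z_j,z_j)^{1/2}} \Big]_{i,j}.
\end{equation*}
We call the sequence
\begin{itemize}
  \item[(SI)] \emph{simply interpolating} if $T(\mathcal{H}) \supset \ell^2$;
  \item[(SS)] \emph{strongly separated} if, for some $\varepsilon>0$, there are multipliers
    $\varphi_n$ of $\mathcal{H}$, each of multiplier norm at most one, such that
    $\varphi_n(z_j)=\varepsilon\delta_{nj}$ for all $n,j$.
\end{itemize}
To specify the constant in (SS), we say \emph{$\varepsilon$-strongly separated}.

The implication (SI) $\Rightarrow$ (SS) follows quickly from the Pick property.
Bishop \cite{Bishop94} proved the converse in the Dirichlet space, and Agler and \mcc\
\cite[p.~145]{AM02} asked about the general case. This was settled by Chalmoukis, Dayan and
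Hartz \cite[Theorems 1.1 and 4.1]{CDH23}, who bounded the Gramian below by a universal
multiple of $\varepsilon^6$. We give an elementary proof of their theorem, with a better bound.

\begin{theorem}
  \label{thm:main}
  In every normalized complete Pick space, conditions \textup{(SI)} and \textup{(SS)} are
  equivalent. Moreover, the Gramian of an $\varepsilon$-strongly separated sequence
  satisfies $G \ge \frac{\varepsilon^4}{4} I$.
\end{theorem}

As far as we know, the proof in \cite{CDH23} has been the only one in this generality.
It applies the theorem of Marcus, Spielman and Srivastava \cite{MSS15}, in the quantitative
form of \cite{BCMS19}, to the matrix $(I+G^{-1})^{-1}$ in order to split the sequence into
finitely many simply interpolating pieces. The pieces are then joined by means of row
multipliers, following Aleman, Hartz, \mcc\ and Richter \cite{AHMR19}.

We keep two ideas from that proof: the auxiliary matrix, suitably scaled, with its lower
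bound on the diagonal, and the way strong separation is used in the last step.
The new observation is that no splitting is needed. The auxiliary matrix is a parallel sum
in the sense of Anderson and Duffin \cite{AD69}, and for a complete Pick kernel, the
minimum property of parallel sums directly gives the matrix inequality that the last step
requires. This answers \cite[Question 4.4]{CDH23}, which asks for a proof that avoids the
solution of the Feichtinger conjecture.

As noted in \cite{CDH23}, Theorem~\ref{thm:main} and \cite[Theorems 9.19 and 9.43]{AM02}
together imply the main result of \cite{AHMR19}: a weakly separated sequence that satisfies
the Carleson measure condition is interpolating for the multiplier algebra.
Hartz \cite{Hartz20} had removed the Marcus--Spielman--Srivastava theorem from the proof
of that result by establishing the column-row property of complete Pick spaces.
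We do not use the column-row property either.

Our second result says that the exponent in Theorem~\ref{thm:main} is the right one for
the class of all complete Pick spaces.

\begin{theorem}
  \label{thm:sharp}
  Let $0<\varepsilon<1$ and $c>\varepsilon^4$. For some $d \in \mathbb{N}$, there is a
  finite sequence in $\B_d$ that is $\varepsilon$-strongly separated for $H^2_d$ and whose
  Gramian has an eigenvalue less than $c$.
\end{theorem}

Section~\ref{sec:prelim} translates (SI) and (SS) into matrix inequalities.
Section~\ref{sec:parallel} contains the key inequality, from which
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.
The example proving Theorem~\ref{thm:sharp} is given in Section~\ref{sec:sharp}.

\section{Preliminaries}
\label{sec:prelim}

Everything in this section is standard.

\subsection{Schur products}

Positive matrices are understood to be positive semi-definite. We write $A[x]=x^*Ax$.
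Inequalities between infinite matrices are tested on finitely supported vectors.
The standard unit vectors are denoted by $e_n$, the all-ones matrix by $J$, and the
entrywise product of matrices or vectors by $\circ$.
A positive $N\times N$ matrix $B$ can be written as $B=\sum_{m=1}^N \beta_m\beta_m^*$ with
$\beta_m\in\C^N$, and then
\begin{equation}
  \label{eqn:schur}
  (B\circ A)[x]=\sum_{m=1}^N A[\overline{\beta_m}\circ x]
  \qquad (A\in M_N(\C),\ x\in\C^N).
\end{equation}
In particular, entrywise multiplication by a positive matrix preserves matrix
inequalities. This is the Schur product theorem.

\subsection{Complete Pick spaces}

Our general reference is \cite{AM02}. Let $\mathcal{H}$ be a reproducing kernel Hilbert
space on $X$ whose kernel is \emph{normalized}, that is, $k(\cdot,z_0)=1$ for some
$z_0\in X$. A function $\varphi: X\to\C$ is a multiplier of norm at most one precisely
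when the matrix
\begin{equation}
  \label{eqn:pick}
  \big[ (1-\lambda_i\overline{\lambda_j})\, k(z_i,z_j) \big]_{i,j=1}^N
\end{equation}
with $\lambda_i=\varphi(z_i)$ is positive for every choice of $z_1,\ldots,z_N \in X$.
Hence these multipliers form a compact subset of $\overline{\mathbb{D}}^X$ in the topology
of pointwise convergence.

The space has the \emph{Pick property} if every finite problem $z_i\mapsto\lambda_i$ for
which \eqref{eqn:pick} is positive is solved by a multiplier of norm at most one.
It is a \emph{complete Pick space} if the same is true for matrix valued data of every size.
By the theorem of McCullough, Quiggin and Agler--\mcc\
\cite{McCullough92,Quiggin93,AM00}, the kernel of a normalized complete Pick space has the form
\begin{equation}
  \label{eqn:CNP}
  k(z,w)=\frac{1}{1-\langle b(z),b(w)\rangle}
\end{equation}
for a map $b$ from $X$ into the open unit ball of a Hilbert space.
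This formula is often taken as the definition.

\subsection{Gramians}

From now on, $\mathcal{H}$ is a normalized complete Pick space and $(z_n)$ is a sequence in
$X$ with Gramian $G$. We include proofs of the following two facts; compare \cite{SS61} and
\cite[Chapter 9]{AM02}.

\begin{proposition}
  \label{prop:SI}
  The sequence $(z_n)$ is simply interpolating if and only if $G\ge cI$ for some $c>0$.
\end{proposition}

\begin{proof}
  Put $f_n=k(\cdot,z_n)/k(z_n,z_n)^{1/2}$. Then $Tf=(\langle f,f_n\rangle)_n$, and
  $G[x]=\|\sum_n x_nf_n\|^2$ for finitely supported $x$.
  If $G\ge cI$ and $a\in\ell^2$, then $\sum_n x_nf_n\mapsto\sum_n x_n\overline{a_n}$ is a
  well defined bounded functional on the span of the $f_n$. A vector $f \in \mathcal{H}$
  representing it satisfies $Tf=a$.

  Conversely, suppose that (SI) holds. For $a\in\ell^2$, let $Sa$ be the unique solution of
  $Tf=a$ in the closed span of the $f_n$. The linear map $S$ has closed graph, so it is
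  bounded. For finitely supported $x$,
  \begin{equation*}
    \|x\|^2=\Big\langle Sx,\sum_n x_nf_n\Big\rangle \le \|S\|\,\|x\|\,G[x]^{1/2},
  \end{equation*}
  and so $G\ge\|S\|^{-2}I$.
\end{proof}

\begin{proposition}
  \label{prop:SS}
  The sequence $(z_n)$ is $\varepsilon$-strongly separated if and only if
  $G\ge\varepsilon^2e_ne_n^*$ for every $n$.
\end{proposition}

\begin{proof}
  Fix $n$. After dividing the $i$-th row and column by $k(z_i,z_i)^{1/2}$, the matrices
  \eqref{eqn:pick} for the data $\lambda_j=\varepsilon\delta_{nj}$ are the finite sections
  of $G-\varepsilon^2e_ne_n^*$. They are positive if $\varphi_n$ exists. If they are
  positive, then the Pick property provides a solution on each finite set of nodes, and
  any pointwise cluster point of these solutions serves as $\varphi_n$.
\end{proof}

\section{Parallel sums and complete Pick kernels}
\label{sec:parallel}

Let $K$ and $D$ be positive $N\times N$ matrices with $D$ invertible, and set
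\begin{equation}
  \label{eqn:RH}
  R=K(K+D)^{-1}, \qquad H=RD=K-K(K+D)^{-1}K.
\end{equation}
The self-adjoint matrix $H$ is the \emph{parallel sum} of $K$ and $D$. Clearly $H\le K$.
We need the following minimum property, due to Anderson and Duffin \cite{AD69}.

\begin{lemma}
  \label{lem:parallel}
  If $u=x+y$ in $\C^N$, then $H[u]\le K[x]+D[y]$, with equality when $y=R^*u$.
\end{lemma}

\begin{proof}
  Since $R^*u=(K+D)^{-1}Ku$, completing the square in $y$ gives
  \begin{equation*}
    K[u-y]+D[y]=H[u]+(K+D)[y-R^*u]. \qedhere
  \end{equation*}
\end{proof}

The next inequality takes the place of the Marcus--Spielman--Srivastava theorem.
It holds for arbitrary points, separated or not.

\begin{proposition}
  \label{prop:key}
  Let $z_1,\ldots,z_N\in X$ and $t>0$. Let $K=[k(z_i,z_j)]_{i,j=1}^N$, let
  $D=t\operatorname{diag}(K_{11},\ldots,K_{NN})$, and let $R=K(K+D)^{-1}$. Then
  \begin{equation*}
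    K\ge t\,K\circ(RR^*).
  \end{equation*}
\end{proposition}

The idea comes from an inequality of Ando \cite{Ando79}: under a positive linear map, the
image of a parallel sum is at most the parallel sum of the images. We carry out the
argument for a Schur multiplication that decreases both $K$ and $D$, and keep track of the
decrease in $D$.

\begin{proof}
  The matrix $B=[\langle b(z_i),b(z_j)\rangle]_{i,j=1}^N$ is positive, and
  \eqref{eqn:CNP} says that $K\circ(J-B)=J$. Hence
  \begin{equation}
    \label{eqn:decrease}
    B\circ K=K-J\le K \qquad\text{and}\qquad B\circ D=D-tI.
  \end{equation}
  Let $H$ be as in \eqref{eqn:RH}. Given $u\in\C^N$, put $y=R^*u$ and $x=u-y$.
  With $\beta_m$ as in \eqref{eqn:schur}, apply Lemma~\ref{lem:parallel} to
  $\overline{\beta_m}\circ u=\overline{\beta_m}\circ x+\overline{\beta_m}\circ y$ and sum
  over $m$. Using \eqref{eqn:decrease} and then the equality case of the lemma, we obtain
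  \begin{align*}
    (B\circ H)[u] &\le (B\circ K)[x]+(B\circ D)[y] \\
                  &\le K[x]+D[y]-t\|y\|^2 \\
                  &= H[u]-t\|R^*u\|^2.
  \end{align*}
  In other words, $(J-B)\circ H\ge tRR^*$. Taking the Schur product with $K$ gives
  \begin{equation*}
    K\ge H=K\circ(J-B)\circ H\ge t\,K\circ(RR^*). \qedhere
  \end{equation*}
\end{proof}

\section{From strong separation to simple interpolation}
\label{sec:proof}

It remains to choose $t$ so that the diagonal of $R$ is bounded below.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  If $(z_n)$ is simply interpolating, then Proposition~\ref{prop:SI} gives $c>0$ with
  $G\ge cI\ge c\,e_ne_n^*$ for all $n$. So $(z_n)$ is strongly separated by
  Proposition~\ref{prop:SS}.

  Conversely, let $(z_n)$ be $\varepsilon$-strongly separated. Form the matrices $K,D,R,H$
  of Proposition~\ref{prop:key} and \eqref{eqn:RH} for the first $N$ points, with
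  $t=\varepsilon^2$. After rescaling rows and columns, Proposition~\ref{prop:SS} reads
  \begin{equation}
    \label{eqn:separation}
    K\ge D_{nn}\,e_ne_n^* \qquad (1\le n\le N).
  \end{equation}
  Fix $n$, and write $e_n=x+y$ with equality in Lemma~\ref{lem:parallel}.
  Since $D$ is diagonal and $x_n+y_n=1$, it follows from \eqref{eqn:separation} that
  \begin{equation*}
    R_{nn}D_{nn}=H_{nn}=K[x]+D[y]\ge D_{nn}\big(|x_n|^2+|y_n|^2\big)\ge\tfrac12 D_{nn}.
  \end{equation*}
  Thus $R_{nn}\ge\frac12$. Now $RR^*=\sum_n r_nr_n^*$, where $r_n$ is the $n$-th column of
  $R$. By Proposition~\ref{prop:key}, \eqref{eqn:separation} and the Schur product theorem,
  \begin{equation*}
    K\ge\varepsilon^2\sum_{n=1}^N K\circ(r_nr_n^*)
     \ge\varepsilon^2\sum_{n=1}^N D_{nn}R_{nn}^2\,e_ne_n^*
     \ge\frac{\varepsilon^4}{4}\operatorname{diag}(K_{11},\ldots,K_{NN}).
  \end{equation*}
  As $N$ was arbitrary, $G\ge\frac{\varepsilon^4}{4}I$, and $(z_n)$ is simply interpolating
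  by Proposition~\ref{prop:SI}.
\end{proof}

\begin{remark}
  To compare this with the proof in \cite{CDH23}, note that $K\circ(J-tRR^*)$ is the Pick
  matrix of the problem of sending $z_i$ to the $i$-th row of $\sqrt{t}\,R$.
  For $t=\varepsilon^2$, Proposition~\ref{prop:key} therefore yields a contractive row
  multiplier whose $n$-th entry is at least $\varepsilon/2$ at $z_n$, for $1 \le n \le N$.
  In \cite{AHMR19} and \cite{CDH23}, the Marcus--Spielman--Srivastava theorem serves to
  produce a row of this kind. The last display above is the matrix form of the step in
  \cite{CDH23} in which that row is multiplied by the diagonal multiplier with entries
  $\varphi_n$.
\end{remark}

\section{Strongly separated sequences with small lower bound}
\label{sec:sharp}

In \cite[Remark 4.2]{CDH23}, a nearly regular simplex is used to show that uniformly minimal
sequences of general unit vectors need not satisfy a lower Riesz bound. We place a regular
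simplex in the ball and reflect half of its vertices through the origin.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
  Choose $\rho\in(\varepsilon,1)$ with $\rho^4<c$. For even $N\ge4$, let $v_1,\ldots,v_N$ be
  unit vectors in $\mathbb{R}^{N-1}$ with $\langle v_i,v_j\rangle=-1/(N-1)$ for $i\ne j$. Put
  \begin{equation*}
    \sigma_i=(-1)^i, \qquad z_i=\rho\,\sigma_iv_i\in\B_{N-1}, \qquad
    s=\frac{\rho^2}{N-1}, \qquad \gamma=\frac{1-\rho^2}{1-s^2}.
  \end{equation*}
  For $i\ne j$, we have
  $G_{ij}=(1-\rho^2)/(1+s\sigma_i\sigma_j)=\gamma(1-s\sigma_i\sigma_j)$.
  If $P=\sigma\sigma^*/N$ denotes the orthogonal projection onto the span of
  $\sigma=(\sigma_i)$, it follows that
  \begin{equation*}
    G=\mu(I-P)+\lambda P+\gamma J,
    \qquad \mu=1-\gamma(1-s), \qquad \lambda=\mu-\gamma sN.
  \end{equation*}
  Since $J\sigma=0$, the number $\lambda$ is an eigenvalue of $G$. As $N\to\infty$,
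  \begin{equation*}
    \mu\to\rho^2 \qquad\text{and}\qquad \lambda\to\rho^2-(1-\rho^2)\rho^2=\rho^4.
  \end{equation*}
  For large $N$, we thus have $0<\lambda<c$ and, because $G\ge\mu(I-P)+\lambda P$,
  \begin{equation*}
    (G^{-1})_{nn}\le\frac1\mu+\frac1{N\lambda}\le\frac{1}{\varepsilon^2}
    \qquad (1\le n\le N).
  \end{equation*}
  The Cauchy--Schwarz inequality gives $|x_n|^2\le(G^{-1})_{nn}\,G[x]$ for $x\in\C^N$, so
  $G\ge\varepsilon^2e_ne_n^*$ for all $n$. By Proposition~\ref{prop:SS}, the points
  $z_1,\ldots,z_N$ are $\varepsilon$-strongly separated.
\end{proof}

\end{document}
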